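\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp recovery map stability for the Data Processing Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
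\maketitle

\begin{abstract}
Let $\rho$ and $\sigma$ be faithful states on a finite dimensional von Neumann algebra, and let $\delta=S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)$ be the relative entropy lost on restriction to a subalgebra $\cN$. Carlen and Vershynina proved that $\delta\geq(\pi/4)^4\|\Delta_{\sigma,\rho}\|^{-2}\eps^4$, where $\Delta_{\sigma,\rho}$ is the relative modular operator and $\eps=\|\sigma_\cN^{1/2}\rho_\cN^{-1/2}\rho^{1/2}-\sigma^{1/2}\|_2$ controls the error of the Petz recovery map $\sR_\rho$. We find the sharp form of their inequality:
$$
\delta\ \geq\ \frac{\pi^2}{2}\,\|\Delta_{\sigma,\rho}\|^{-1}\,\frac{\eps^2}{\log\log(6/\eps)+5}\ .
$$
Both exponents, the iterated logarithm and the constant $\pi^2/2$ are best possible as $\eps\to0$. In particular, there is no quadratic bound with a constant depending only on $\|\Delta_{\sigma,\rho}\|$. The same is true when $\eps$ is the trace distance $\frac12\|\sR_\rho(\sigma_\cN)-\sigma\|_1$. For the trace distance we also find the sharp form of the quartic bound of Gao and Wilde, which involves only $\Tr[\sigma^2\rho^{-1}]$. There the iterated logarithm becomes a single logarithm, and the optimal constant is again $\pi^2/2$. Asymptotically extremal pairs of states are constructed from finitely many fermion modes.
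\end{abstract}

\section{Introduction}

\subsection{The Data Processing Inequality and Petz's equation}

Let $\cN\subset\cM\subset M_d(\C)$ be von Neumann algebras containing the identity $\one$. We write $\langle X,Y\rangle=\Tr[X^*Y]$, and use $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert--Schmidt and operator norms. States on $\cM$ are identified with density matrices in $\cM$. The restriction of a state $\rho$ to $\cN$ has the density matrix $\rho_\cN=\sE_\tau(\rho)$, where $\sE_\tau$ is the trace preserving conditional expectation onto $\cN$. The states $\rho$ and $\sigma$ will always be faithful.

The Data Processing Inequality (DPI) \cite{L74} for the relative entropy $S(\rho||\sigma)=\Tr[\rho(\log\rho-\log\sigma)]$ asserts that the {\em deficit}
$$
\delta:=S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)
$$
is non-negative. By a theorem of Petz \cite{P86,P88}, it vanishes exactly when $\sR_\rho(\sigma_\cN)=\sigma$, where
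$$
\sR_\rho(\gamma)=\rho^{1/2}\rho_\cN^{-1/2}\gamma\rho_\cN^{-1/2}\rho^{1/2}
$$
is the {\em Petz recovery map}. We measure the failure of this equation by
$$
\eps_1:=\tfrac12\|\sR_\rho(\sigma_\cN)-\sigma\|_1\qquad{\rm and}\qquad
\eps_2:=\|\sigma_\cN^{1/2}\rho_\cN^{-1/2}\rho^{1/2}-\sigma^{1/2}\|_2\ .
$$
These satisfy $\eps_1\leq\eps_2\leq2$; see \cite[Lemma 2.2]{CV}.

Let $\Delta_{\sigma,\rho}(X)=\sigma X\rho^{-1}$ be the relative modular operator on $(\cM,\langle\cdot,\cdot\rangle)$. The main theorem of Carlen and Vershynina \cite{CV} is the stability bound
\begin{equation}\label{CV}
\delta\geq\left(\frac\pi4\right)^4\|\Delta_{\sigma,\rho}\|^{-2}\eps_2^4\ .
\end{equation}
Two other measures of the size of $\sigma$ relative to $\rho$ will appear:
$$
\Lambda_1:=\Tr[\sigma^2\rho^{-1}]\qquad{\rm and}\qquad
\Lambda_2:=\|\sigma^{1/2}\rho^{-1/2}\|^2=\min\{\lambda\ :\ \sigma\leq\lambda\rho\}\ .
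$$
One has $1\leq\Lambda_1\leq\Lambda_2\leq\|\Delta_{\sigma,\rho}\|$. (For the last inequality, test $\Delta_{\sigma,\rho}$ on $P\rho^{1/2}$ to get $\Tr[\sigma P]\leq\|\Delta_{\sigma,\rho}\|\Tr[\rho P]$ for every projection $P\in\cM$.) Gao and Wilde \cite[Section 4.1]{GW} improved the constant in \eqref{CV}, keeping the fourth power:
\begin{equation}\label{GW}
\delta\geq\left(\frac\pi4\right)^4\Lambda_1^{-1}\eps_2^4\geq\left(\frac\pi4\right)^4\Lambda_1^{-1}\eps_1^4\ .
\end{equation}

\subsection{Main results}

We determine the optimal form of these bounds, including the leading constant. Below, the right hand sides are read as zero when the recovery error is zero.

\begin{theorem}\label{thm:main}
Let $\rho$ and $\sigma$ be faithful states on $\cM$, and let $\cN$ be a von Neumann subalgebra of $\cM$. Then for $p=1$ and $p=2$,
\begin{equation}\label{main}
S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)\ \geq\ \frac{\pi^2}{2}\,\|\Delta_{\sigma,\rho}\|^{-1}\,\frac{\eps_p^2}{\log\log(6/\eps_p)+5}\ .
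\end{equation}
\end{theorem}

The norm $\|\Delta_{\sigma,\rho}\|$ can be large even when $\sigma=\rho$. It may be replaced by $\Lambda_p$ if one accepts a single logarithm in the denominator.

\begin{theorem}\label{thm:moment}
Under the same hypotheses, for $p=1$ and $p=2$,
\begin{equation}\label{moment}
S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)\ \geq\ \frac{\pi^2}{2}\,\Lambda_p^{-1}\,\frac{\eps_p^2}{\log(6/\eps_p)+\log\log(6/\eps_p)+2}\ .
\end{equation}
\end{theorem}

For $p=1$ this lowers the exponent of the trace distance in \eqref{GW} from $4$ to $2$, up to the logarithm, with the same dependence on the states. Such a bound cannot be reached through $\eps_2$, because the exponent in the first inequality of \eqref{GW} is optimal (Remark~\ref{rem:four}).

Both theorems are asymptotically exact. We write $f\sim g$ when $f/g\to1$.

\begin{theorem}\label{thm:sharp}
Let $m>1$ and $p\in\{1,2\}$. Then as $\eps\to0$,
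\begin{align}
\inf\{\delta\ :\ \eps_p\geq\eps,\ \|\Delta_{\sigma,\rho}\|\leq m\}\ &\sim\ \frac{\pi^2}{2m}\,\frac{\eps^2}{\log\log(1/\eps)}\ ,\label{sharp1}\\
\inf\{\delta\ :\ \eps_p\geq\eps,\ \Lambda_p\leq m\}\ &\sim\ \frac{\pi^2}{2m}\,\frac{\eps^2}{\log(1/\eps)}\ ,\label{sharp2}
\end{align}
where the infima run over all finite dimensional $\cN\subset\cM$ and all faithful states $\rho,\sigma$ on $\cM$.
\end{theorem}

Equivalently, when $\|\Delta_{\sigma,\rho}\|\leq m$, the worst recovery error compatible with a small deficit $\delta$ is asymptotic to $\pi^{-1}\sqrt{2m\delta\log\log(1/\delta)}$. We make no claim of optimality for the lower order terms in the denominators of \eqref{main} and \eqref{moment}.

Carlen and Vershynina also gave a quartic bound for the recovery of $\rho$ by $\sR_\sigma$. Our method yields the following form of it.

\begin{corollary}\label{cl:symm}
Let $\eps'=\frac12\|\sR_\sigma(\rho_\cN)-\rho\|_1$. Then
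\begin{equation}\label{symm}
S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)\ \geq\ \frac{\pi^2}{2}\,\frac{(\eps')^2}{\log\log(6/\eps')+\log(\|\Delta_{\sigma,\rho}\|\|\Delta_{\rho,\sigma}\|)+5}\ .
\end{equation}
There is a sequence of examples along which $\eps'\to0$, both norms tend to $1$, and the ratio of the two sides of \eqref{symm} tends to $1$.
\end{corollary}

The inequalities are proved in Section~\ref{Sec:Stab} and their optimality in Section~\ref{Sec:Ex}. Section~\ref{Sec:CPTP} carries the trace distance bounds of Theorems~\ref{thm:main} and~\ref{thm:moment} over to general quantum operations.

\subsection{The classical DPI and other recovery bounds}

Suppose that $\cM$ consists of the functions on a finite set, and $\cN$ of those that are constant on the cells of a partition. Let $r_x$ and $s_x$ be the masses that $\rho$ and $\sigma$ give to the cell $x$, and let $v_x$ be the total variation distance between the two conditional distributions on that cell. Then $\eps_1=\sum_xs_xv_x$, while the chain rule and Pinsker's inequality give $\delta\geq2\sum_xr_xv_x^2$. Since $\sum_xs_x^2/r_x\leq\Lambda_1$, the Cauchy--Schwarz inequality gives
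$$
\delta\geq2\Lambda_1^{-1}\eps_1^2\geq2\|\Delta_{\sigma,\rho}\|^{-1}\eps_1^2\ .
$$
Thus the logarithms in Theorem~\ref{thm:sharp} are caused by non-commutativity. Classically one also has $\delta\geq2(\eps')^2$, and \cite{CV} asks whether this survives with a worse constant. By the last part of Corollary~\ref{cl:symm} it does not, even when $\Delta_{\sigma,\rho}$ is arbitrarily close to the identity.

Most of the literature concerns the recovery of $\rho$ by a map built from $\sigma$. Junge, Renner, Sutter, Wilde and Winter \cite{JRSWW} proved a universal bound for an {\em average} of rotated Petz maps. For $\sR_\sigma$ itself, the estimates of \cite{GW} give an error of order $\sqrt{\delta\log(1/\delta)}$ when $\Tr[\rho^2\sigma^{-1}]$ is bounded; see the comparison in \cite[Section IV]{Y}. Yang \cite{Y} recently obtained the order $\sqrt\delta$, with constants depending on numbers of distinct eigenvalues or on quantities such as $\|\log\sigma\|$. The Hilbert--Schmidt versions of such estimates can be transferred to $\eps_2$, as in \cite{CV}, but none of these additional parameters is controlled by $\|\Delta_{\sigma,\rho}\|$.

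Our proof starts from the resolvent formula for $\delta$ in \cite{CV}. That formula is a sum of two positive terms, of which only one is used to obtain \eqref{CV} and \eqref{GW}. We show that the other one controls the resolvent error with an extra power of the spectral parameter. The Mellin transforms used for this come from \cite{GW}, and the weighted integral that Plancherel's theorem produces is one of the two terms in Yang's exact formula for $\delta$ \cite{Y}. The iterated logarithm then comes from polynomial approximation outside the spectrum. The examples for \eqref{sharp1} reverse this approximation: they imitate a polynomial of high degree using modular frequencies close to zero, in the manner of the superoscillating functions of \cite{B94}.

\section{Sharp stability for the Data Processing Inequality}\label{Sec:Stab}

We first recall the framework of Petz in the form used in \cite{CV}. Let $A=\Delta_{\sigma,\rho}$, acting on $\cM$, and $B=\Delta_{\sigma_\cN,\rho_\cN}$, acting on $\cN$. Define $U:\cN\to\cM$ by $U(Y)=Y\rho_\cN^{-1/2}\rho^{1/2}$. Then
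$$
U^*U=\one\ ,\qquad U^*AU=B\ ,\qquad U\rho_\cN^{1/2}=\rho^{1/2}\ .
$$
In particular $\|B\|\leq\|A\|$, and
\begin{equation}\label{QN}
\Tr[\sigma_\cN^2\rho_\cN^{-1}]=\|B\rho_\cN^{1/2}\|_2^2\leq\|A\rho^{1/2}\|_2^2=\Lambda_1\ .
\end{equation}
For $t>0$ put
\begin{equation}\label{wt}
w_t:=(t+A)^{-1}\rho^{1/2}-U(t+B)^{-1}\rho_\cN^{1/2}
=\frac1t\left(U\frac{B}{t+B}\rho_\cN^{1/2}-\frac{A}{t+A}\rho^{1/2}\right)\ .
\end{equation}
The first expression shows that $w_t$ is bounded near $t=0$. The second, with \eqref{QN}, shows that
\begin{equation}\label{tail}
\|w_t\|_2\leq2\Lambda_1^{1/2}t^{-2}\ .
\end{equation}
Expanding and using $U^*(t+A)U=t+B$, one finds \cite[Lemma 2.1]{CV}
$$
F(t):=\langle w_t,(t+A)w_t\rangle=\langle\rho^{1/2},(t+A)^{-1}\rho^{1/2}\rangle-\langle\rho_\cN^{1/2},(t+B)^{-1}\rho_\cN^{1/2}\rangle\ .
$$
Since $S(\rho||\sigma)=-\langle\rho^{1/2},(\log A)\rho^{1/2}\rangle$, integration gives
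\begin{equation}\label{deficit}
\delta=\int_0^\infty F(t)\dd t=\int_0^\infty t\|w_t\|_2^2\dd t+\int_0^\infty\|A^{1/2}w_t\|_2^2\dd t\ .
\end{equation}
Similarly,
\begin{equation}\label{deficit2}
\delta':=S(\sigma||\rho)-S(\sigma_\cN||\rho_\cN)=\int_0^\infty tF(t)\dd t\ .
\end{equation}
Indeed, $S(\sigma||\rho)=\langle\rho^{1/2},(A\log A)\rho^{1/2}\rangle$ and $\int_0^Rt(t+a)^{-1}\dd t=R-a\log R+a\log a+o(1)$. The divergent terms cancel because the spectral measures of $A$ at $\rho^{1/2}$ and of $B$ at $\rho_\cN^{1/2}$ both have mass one and mean one.

The next lemma puts the last term of \eqref{deficit} to use.

\begin{lemma}\label{lem:weight}
For $p=1,2$ there is a linear functional $\varphi$ on $\cM$, with $|\varphi(Z)|\leq\|Z\|_2$ for all $Z$, such that $f(t):=\varphi(w_t)$ satisfies
\begin{equation}\label{weight}
\pi\eps_p\leq\left|\int_0^\infty t^{1/2}f(t)\dd t\right|\qquad{\rm and}\qquad
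\int_0^\infty(t^2+\Lambda t)|f(t)|^2\dd t\leq\Lambda\delta
\end{equation}
for every $\Lambda\geq\Lambda_p$.
\end{lemma}

\begin{proof}
For $\theta\in\R$ write $z=\frac12+i\theta$ and $C_\theta=\sigma_\cN^z\rho_\cN^{-z}\in\cN$. For $a>0$,
$$
\int_0^\infty\frac{t^{z-1}}{t+a}\dd t=\frac{\pi}{\cosh\pi\theta}\,a^{z-1}\ .
$$
Applying this to the two expressions in \eqref{wt}, and noting that $z-1=-\bar z$, we obtain
\begin{align}
\int_0^\infty t^{z-1}\,tw_t\dd t&=\frac{\pi}{\cosh\pi\theta}X_\theta\ ,&X_\theta&:=C_\theta\rho^{1/2}-\sigma^z\rho^{-i\theta}\ ,\label{mellin1}\\
\int_0^\infty t^{z-1}A^{1/2}w_t\dd t&=\frac{\pi}{\cosh\pi\theta}Y_\theta\ ,&Y_\theta&:=\sigma^{i\theta}\rho^{\bar z}-\sigma^{1/2}\sigma_\cN^{-\bar z}\rho_\cN^{\bar z}\ .\label{mellin2}
\end{align}
Since $Y_\theta^*=\rho^z\sigma^{-i\theta}-C_\theta^{-1}\sigma^{1/2}$, the two transforms are related by
\begin{equation}\label{reflect}
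X_\theta=C_\theta\,Y_\theta^*\,\sigma^{i\theta}\rho^{-i\theta}\ .
\end{equation}
(For $\theta=0$ this is the identity by which the roles of $\rho$ and $\sigma$ are exchanged in \cite{CV}.) We claim that there is a functional $\varphi$ of norm at most one with
\begin{equation}\label{claim}
\varphi(X_0)\geq\eps_p\qquad{\rm and}\qquad|\varphi(X_\theta)|^2\leq\Lambda_p\|Y_\theta\|_2^2\quad{\rm for\ all}\ \theta\ .
\end{equation}

For $p=2$, choose $\varphi$ of norm one with $\varphi(X_0)=\|X_0\|_2=\eps_2$. Since $\sigma_\cN\leq\Lambda_2\rho_\cN$, we have $\|C_\theta\|^2=\|C_0\|^2\leq\Lambda_2$, and \eqref{claim} follows from \eqref{reflect}.

For $p=1$, let $W=\frac12(C_0\rho^{1/2}+\sigma^{1/2})$. Then $\|W\|_2\leq1$ and $\sR_\rho(\sigma_\cN)-\sigma=W^*X_0+X_0^*W$, so that $\eps_1\leq\|W^*X_0\|_1$. Choose a unitary $V$ with $\Tr[VW^*X_0]=\|W^*X_0\|_1$, and put $\varphi(Z)=\Tr[VW^*Z]$. By \eqref{reflect} and H\"older's inequality, $|\varphi(X_\theta)|\leq\|W^*C_\theta\|_2\|Y_\theta\|_2$. The states $C_0\rho C_0^*$ and $\sigma$ both restrict to $\sigma_\cN$ on $\cN$, and hence
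$$
\|(C_0\rho^{1/2})^*C_\theta\|_2^2=\|\sigma^{1/2}C_\theta\|_2^2=\Tr[\sigma_\cN C_\theta C_\theta^*]=\Tr[\sigma_\cN^2\rho_\cN^{-1}]\leq\Lambda_1\ .
$$
Therefore $\|W^*C_\theta\|_2^2\leq\Lambda_1$, which proves \eqref{claim}.

The first inequality in \eqref{weight} now follows from \eqref{mellin1} at $\theta=0$. Plancherel's theorem for the Mellin transform, applied to \eqref{mellin1} and then to \eqref{mellin2}, gives
$$
\int_0^\infty t^2|f(t)|^2\dd t=\frac\pi2\int_\R\frac{|\varphi(X_\theta)|^2}{\cosh^2\pi\theta}\dd\theta
\leq\Lambda_p\,\frac\pi2\int_\R\frac{\|Y_\theta\|_2^2}{\cosh^2\pi\theta}\dd\theta=\Lambda_p\int_0^\infty\|A^{1/2}w_t\|_2^2\dd t\ .
$$
Together with $|f(t)|\leq\|w_t\|_2$ and \eqref{deficit}, this is the second inequality.
\end{proof}

For any $R,\Lambda>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\left(\int_0^Rt^{1/2}|f(t)|\dd t\right)^2\leq\log\left(1+\frac R\Lambda\right)\int_0^R(t^2+\Lambda t)|f(t)|^2\dd t\ .
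\end{equation}
The cutoff now costs only a logarithm, and this is enough for Theorem~\ref{thm:moment}.

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Take $\Lambda=\Lambda_p$ and $R=\Lambda_pr^2$ with $r>0$. By \eqref{weight}, \eqref{CS} and \eqref{tail},
$$
\pi\eps_p\leq\big(\Lambda_p\delta\log(1+r^2)\big)^{1/2}+4/r\ .
$$
Assume $\eps_p>0$, let $y=\log(6/\eps_p)\geq\log3$, and choose $r=ye^y\geq3$. Then $4/r\leq\pi\eps_p/(4y)$. Moreover $(1-\frac1{4y})^{-2}\leq1+\frac1y$ and $\log(1+r^2)\leq2(y+\log y+\frac1{10})$. Hence
$$
\pi^2\eps_p^2\leq2\Lambda_p\delta\left(1+\frac1y\right)\left(y+\log y+\frac1{10}\right)\leq2\Lambda_p\delta\,(y+\log y+2)\ ,
$$
which is \eqref{moment}.
\end{proof}

For Theorem~\ref{thm:main} we use the analyticity of $w_t$ at infinity in place of \eqref{tail}. Call $M>0$ {\em admissible} if $\|B\|\leq M$ and $\rho^{1/2}$ lies in the spectral subspace of $A$ for $[0,M]$. The number $\|A\|$ is admissible; other values are needed only in Section~\ref{Sec:CPTP}. We shall use three classical formulas for the Legendre polynomials $P_k$ \cite[Section 7.22]{GR}:
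\begin{equation}\label{leg}
\int_{-1}^1P_jP_k\dd y=\frac{2\delta_{jk}}{2k+1}\ ,\quad
\int_{-1}^1\frac{P_k(y)\dd y}{\sqrt{1-y}}=\frac{2\sqrt2}{2k+1}\ ,\quad
\frac1\pi\int_{-1}^1\frac{P_{2k}(y)\dd y}{\sqrt{1-y^2}}=\frac1{16^{k}}\binom{2k}{k}^2 .
\end{equation}

\begin{lemma}\label{lem:poly}
Let $M$ be admissible and $0<\Lambda\leq M$. Let $f(t)=\varphi(w_t)$, where $\varphi$ is a linear functional of norm at most one on $(\cM,\|\cdot\|_2)$. If $0<\eps\leq2$ and $\pi\eps\leq|\int_0^\infty t^{1/2}f(t)\dd t|$, then
$$
I:=\int_0^\infty(t^2+\Lambda t)|f(t)|^2\dd t\ \geq\ \frac{\pi^2}{2}\,\frac{\eps^2}{\log\log(6/\eps)+\log(M/\Lambda)+5}\ .
$$
\end{lemma}

\begin{proof}
For $t\geq M$ put $u=M/t$ and $g(u)=M^{-1/2}t^2f(t)$. Then
\begin{equation}\label{change}
\int_M^\infty t^{1/2}f(t)\dd t=\int_0^1u^{-1/2}g(u)\dd u\ ,\qquad\int_M^\infty t^2|f(t)|^2\dd t=\int_0^1|g(u)|^2\dd u\ .
\end{equation}
Since $A^{1/2}\rho^{1/2}=\sigma^{1/2}$ and $B^{1/2}\rho_\cN^{1/2}=\sigma_\cN^{1/2}$, formula \eqref{wt} gives
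$$
g(u)=\varphi\big(Ue_u(B/M)\sigma_\cN^{1/2}-e_u(A/M)\sigma^{1/2}\big)\ ,\qquad e_u(x):=\frac{\sqrt x}{1+ux}\ .
$$
By admissibility only $x\in[0,1]$ is relevant. For $x,u\in[0,1]$ we have $0\leq e_u(x)\leq1$ and
$$
e_u(x)=\frac{\sqrt x}{1+x/2}\sum_{k=0}^{n-1}\zeta^k+e_u(x)\zeta^n\ ,\qquad\zeta:=\frac{x(1/2-u)}{1+x/2}\in\left[-\tfrac13,\tfrac13\right]\ .
$$
As $\sigma^{1/2}$ and $\sigma_\cN^{1/2}$ are unit vectors, there is for each $n\geq1$ a polynomial $g_n$ of degree less than $n$ with $|g-g_n|\leq2\cdot3^{-n}$ on $(0,1]$.

Let $q(u)=2\sum_{k=0}^{n-1}P_k(1-2u)$. By the first two formulas in \eqref{leg}, $u^{-1/2}-q(u)$ integrates to zero over $[0,1]$ against every polynomial of degree less than $n$, and
$$
H_n:=\int_0^1q^2\dd u=\sum_{k=0}^{n-1}\frac4{2k+1}\leq4+2\log n\ .
$$
Writing $\int u^{-1/2}g=\int qg+\int(u^{-1/2}-q)(g-g_n)$, we obtain
$$
\left|\int_0^1u^{-1/2}g\dd u\right|\leq\left(H_n\int_0^1|g|^2\dd u\right)^{1/2}+r_n\ ,\qquad r_n:=2\cdot3^{-n}\big(2+H_n^{1/2}\big)\ .
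$$
Combine this with \eqref{change} and with \eqref{CS} for $R=M$. The Cauchy--Schwarz inequality in $\R^2$ yields
\begin{equation}\label{pren}
\pi\eps\leq I^{1/2}\big(H_n+\log(1+M/\Lambda)\big)^{1/2}+r_n\ .
\end{equation}

Let $y=\log(6/\eps)\geq\log3$ and $n=\lceil4y\rceil$, so that $5\leq n\leq5y$. For $n\geq5$ one has $2+H_n^{1/2}\leq n$ and $n^3\leq4\cdot2^n$. Hence
$$
n^2r_n\leq8(2/3)^n\leq8e^{-n/4}\leq8e^{-y}\leq\pi\eps\ .
$$
Since $(1-n^{-2})^{-2}\leq1+3n^{-2}$, \eqref{pren} implies
$$
\pi^2\eps^2\leq I\,(1+3n^{-2})\big(2\log n+4+\log2+\log(M/\Lambda)\big)\leq I\,\big(2\log n+6+2\log(M/\Lambda)\big)\ .
$$
Finally, $\log n\leq\log y+\log5\leq\log y+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f$ from Lemma~\ref{lem:weight}, and apply Lemma~\ref{lem:poly} with $\eps=\eps_p$ and $\Lambda=M=\|A\|\geq\Lambda_p$. By \eqref{weight}, $I\leq\|A\|\delta$, and \eqref{main} follows.
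\end{proof}

\begin{proof}[Proof of the inequality in Corollary~\ref{cl:symm}]
Take $f$ from Lemma~\ref{lem:weight} with $p=1$, and let $M=\|A\|$ and $\Lambda=\|A^{-1}\|^{-1}=\|\Delta_{\rho,\sigma}\|^{-1}$. Then $F(t)\geq(t+\Lambda)|f(t)|^2$, so that $I\leq\delta'$ by \eqref{deficit2}. Lemma~\ref{lem:poly} now gives \eqref{symm} with $\rho$ and $\sigma$ interchanged.
\end{proof}

\section{Construction of asymptotically extremal states}\label{Sec:Ex}

Fix $n\geq1$, numbers $h_1,\dots,h_n>0$, and real numbers $c_1,\dots,c_n$ with $\sum_j|c_j|=1$. Define
$$
c=\sum_jc_j\ ,\qquad b=2\max_je^{h_j/2}\ ,\qquad\ell=2+\sum_jh_j\ ,
$$
and, for $t>0$,
$$
\psi(t)=\sum_jc_j\big(k(t,h_j)+k(t,-h_j)\big)\ ,\qquad k(t,h):=\frac{e^{h/2}}{t+e^h}\ .
$$
We write $\|\psi\|_{L^2}$ for the norm in $L^2(0,\infty)$. Direct computation gives
\begin{equation}\label{psi}
\psi(1/t)=t\psi(t)\qquad{\rm and}\qquad\frac1\pi\int_0^\infty t^{-1/2}\psi(t)\dd t=2c\ .
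\end{equation}
We shall construct states for which $\delta/\eps_1^2$ is, up to small errors, at most $\|\psi\|_{L^2}^2/(2c^2)$.

Let $a_1,\dots,a_n$ be fermion annihilation operators on $\C^{2^n}$, so that $a_ja_k+a_ka_j=0$ and $a_ja_k^*+a_k^*a_j=\delta_{jk}\one$. These relations imply $\|\sum_jx_ja_j\|^2=\sum_j|x_j|^2$. Let $s_1,s_2,s_3$ be the Pauli matrices. Take $\cM=M_2(\C)\otimes M_{2^n}(\C)$, and let $\cN$ be the block diagonal subalgebra, that is, the commutant of $s_3\otimes\one$. Let $\omega\in\cN$ be the density matrix proportional to $\one\otimes\exp(-\sum_jh_ja_j^*a_j)$, and let $\Delta=\Delta_{\omega,\omega}$. Then $\Delta$ multiplies $s_i\otimes a_j$ by $e^{h_j}$ and $s_i\otimes a_j^*$ by $e^{-h_j}$. Put
$$
G=is_1\otimes\sum_j|c_j|^{1/2}(a_j+a_j^*)\ ,\qquad\Gamma=s_3\otimes\sum_j{\rm sgn}(c_j)|c_j|^{1/2}(a_j+a_j^*)\ .
$$
Both are unitary, $G=-G^*$ is block off-diagonal, and $\Gamma=\Gamma^*\in\cN$. Also $\|\Delta^s(G)\|\leq b$ for $|s|\leq\frac12$. Because $s_1$ and $s_3$ anticommute, commutators with $G$ become fermionic anticommutators: for any function $\phi$ on $(0,\infty)$,
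\begin{equation}\label{comm}
[G,\phi(\Delta)\Gamma]=\sum_jc_j\big(\phi(e^{h_j})+\phi(e^{-h_j})\big)\ s_2\otimes\one\ .
\end{equation}
For a small parameter $\kappa>0$, set $\eta=\kappa/b$ and
\begin{equation}\label{states}
V=\omega^{1/2}\Gamma\omega^{1/2}\ ,\quad\omega'=\omega+\kappa V\ ,\quad\rho=\omega+\eta[G,\omega]\ ,\quad\sigma=\omega'+\eta[G,\omega']\ .
\end{equation}

\begin{lemma}\label{lem:model}
Suppose that $\kappa\ell\leq\frac1{10}$. Then $\rho$ and $\sigma$ are faithful states, $\rho_\cN=\omega$, $\sigma_\cN=\omega'$, and
\begin{gather}
(1-5\kappa)\omega\leq\rho,\sigma\leq(1+5\kappa)\omega\ ,\label{order}\\
\eps_1=\eta\kappa\big(|c|+O(\kappa)\big)\ ,\label{modelerr}\\
\max\{\delta,\delta'\}^{1/2}\leq\eta\kappa\big(2^{-1/2}\|\psi\|_{L^2}+O(\kappa\ell^{3/2})\big)\ .\label{modeldef}
\end{gather}
The implied constants are absolute.
\end{lemma}

\begin{proof}
The commutators in \eqref{states} are self-adjoint and block off-diagonal, and $\Tr[V]=0$. Thus $\rho$ and $\sigma$ have unit trace and the stated restrictions. Next,
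$$
\omega^{-1/2}\sigma\omega^{-1/2}-\one=\kappa\Gamma+\eta\big(\Delta^{-1/2}(G)(\one+\kappa\Gamma)-(\one+\kappa\Gamma)\Delta^{1/2}(G)\big)
$$
has norm at most $\kappa+4\eta b=5\kappa\leq\frac14$. The same computation without $\Gamma$ applies to $\rho$. This proves \eqref{order} and faithfulness.

\smallskip
\noindent{\it The recovery error.} Since $\omega^{-1/2}\omega'\omega^{-1/2}=\one+\kappa\Gamma$,
\begin{equation}\label{Xi}
\sR_\rho(\sigma_\cN)-\sigma=\kappa\big(\rho^{1/2}\Gamma\rho^{1/2}-V-\eta[G,V]\big)\ .
\end{equation}
Let $D=[G,\omega^{1/2}]$, so that $\|D\|_2\leq2$ and $\|D\omega^{-1/2}\|\leq2b$. The matrix
$$
\xi:=\omega^{1/2}+\eta D=\omega^{1/4}\big(\one+\eta\Delta^{-1/4}(G)-\eta\Delta^{1/4}(G)\big)\omega^{1/4}
$$
is positive, and $\xi^2=\rho+\eta^2D^2$. With $E=\xi-\rho^{1/2}$ we have $(\xi^2-\rho)\rho^{-1/2}=E+\xi E\rho^{-1/2}$. The map $Z\mapsto\xi Z\rho^{-1/2}$ is a positive operator on the Hilbert space $\cM$, and so
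$$
\|E\|_2\leq\eta^2\|D^2\rho^{-1/2}\|_2\leq\eta^2\|D\|_2\,\|D\omega^{-1/2}\|\,\|\omega^{1/2}\rho^{-1/2}\|=O(\eta^2b)=O(\eta\kappa)\ .
$$
By H\"older's inequality, $\rho^{1/2}\Gamma\rho^{1/2}=V+\eta(D\Gamma\omega^{1/2}+\omega^{1/2}\Gamma D)+O(\eta\kappa)$ in trace norm. On the other hand, the Leibniz rule and \eqref{comm} give
$$
[G,V]=D\Gamma\omega^{1/2}+\omega^{1/2}\Gamma D+2c\,(s_2\otimes\one)\omega\ .
$$
Hence \eqref{Xi} equals $-2c\eta\kappa(s_2\otimes\one)\omega+O(\eta\kappa^2)$ in trace norm, which proves \eqref{modelerr}.

\smallskip
\noindent{\it The deficit.} Fix $t>0$, and define positive operators on the Hilbert space $\cM$ by
$$
J(Z)=tZ\rho+\sigma Z\qquad{\rm and}\qquad J'(Z)=tZ\omega+\omega'Z\ .
$$
By \eqref{order} and $\omega'\leq(1+\kappa)\omega$, we have $J'\leq\nu J$, where $\nu=(1+\kappa)/(1-5\kappa)$. Write $(t+B)^{-1}\omega^{1/2}=K\omega^{1/2}$; equivalently, $J'(K)=\omega$. Then $w_t=(J^{-1}(\rho)-K)\rho^{1/2}$, and therefore
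$$
F(t)=\big\langle\rho-J(K),\,J^{-1}(\rho-J(K))\big\rangle\ .
$$
Taking the commutator of $G$ with the equation $tK\omega+\omega'K=\omega$ shows that
$$
\rho-J(K)=\eta\big([G,\omega]-tK[G,\omega]-[G,\omega']K\big)=\eta J'([G,K])\ .
$$
Using $J^{-1}\leq\nu(J')^{-1}$, and then the fact that $\omega$ and $\omega'$ are states, we get
\begin{equation}\label{Fbound}
F(t)\leq\nu\eta^2\big\langle[G,K],J'([G,K])\big\rangle\leq\nu\eta^2(1+t)\|[G,K]\|^2\ .
\end{equation}

It remains to approximate $K$ in operator norm. Let $T_t=\Delta^{1/2}(t+\Delta)^{-1}$, that is,
$$
T_t(Z)=\int_0^\infty e^{-s\omega}\omega^{1/2}Z\omega^{1/2}e^{-st\omega}\dd s\ .
$$
Let $\chi=e^{\ell-2}$, the ratio of the largest to the smallest eigenvalue of $\omega$. Then
$$
\|T_t(Z)\|\leq\mu(t)\|Z\|\ ,\qquad\mu(t):=\min\left\{\frac1{2\sqrt t},\frac\chi{1+t}\right\}\ .
$$
The first bound follows from the Cauchy--Schwarz inequality, since $\int_0^\infty\omega e^{-2st\omega}\dd s=(2t)^{-1}\one$. The second follows by taking norms under the integral. Splitting at $t=\chi^{-2}$ and $t=\chi^{2}$ gives $\int_0^\infty\mu^2\dd t\leq2+\log\chi=\ell$. Since $\Delta(t+\Delta)^{-1}=\int_t^\infty T_s^2\dd s$, we conclude that $\|\Delta(t+\Delta)^{-1}Z\|\leq\ell\|Z\|$ for all $Z$.

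By a Neumann series, the equation
$$
Y+\kappa\,\Gamma\cdot\big(\Delta(t+\Delta)^{-1}Y\big)=\Gamma
$$
therefore has a solution with $\|Y-\Gamma\|\leq2\kappa\ell$. Multiplied by $\omega^{1/2}$ on both sides, this equation reads $J'(T_tY)=V$. Since $J'(\one)=(1+t)\omega+\kappa V$, it follows that $K=(1+t)^{-1}(\one-\kappa T_tY)$. By \eqref{comm}, $[G,T_t\Gamma]=\psi(t)\,s_2\otimes\one$. In particular $|\psi|\leq2\mu$, and \eqref{Fbound} becomes
$$
F(t)\leq\nu\eta^2\kappa^2\,\frac{\big(|\psi(t)|+4\kappa\ell\mu(t)\big)^2}{1+t}\ .
$$
By the symmetry in \eqref{psi},
$$
\int_0^\infty\frac{\psi(t)^2}{1+t}\dd t=\int_0^\infty\frac{t\psi(t)^2}{1+t}\dd t=\frac12\|\psi\|_{L^2}^2\ .
$$
Now \eqref{deficit}, \eqref{deficit2} and Minkowski's inequality bound both $\delta^{1/2}$ and $(\delta')^{1/2}$ by
$$
\nu^{1/2}\eta\kappa\big(2^{-1/2}\|\psi\|_{L^2}+4\kappa\ell^{3/2}\big)\ .
$$
As $\nu=1+O(\kappa)$ and $\|\psi\|_{L^2}\leq2\ell^{1/2}$, this proves \eqref{modeldef}.
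\end{proof}

We now make two choices of the $h_j$ and $c_j$. In the first the $h_j$ cluster at zero, and in the second they fill a long interval.

\begin{lemma}\label{lem:families}
There are two families of examples, indexed by small $\eps>0$, such that $\eps\leq\eps_1\leq(1+o(1))\eps$ as $\eps\to0$, and:

\smallskip
\noindent{\it (1)} In the first family $\|\Delta_{\sigma,\rho}\|\to1$, $\|\Delta_{\rho,\sigma}\|\to1$, and
${\displaystyle\max\{\delta,\delta'\}\leq\Big(\frac{\pi^2}2+o(1)\Big)\frac{\eps^2}{\log\log(1/\eps)}}$.

\smallskip
\noindent{\it (2)} In the second family $\Lambda_2\to1$ and
${\displaystyle\delta\leq\Big(\frac{\pi^2}2+o(1)\Big)\frac{\eps^2}{\log(1/\eps)}}$.
\end{lemma}

\begin{proof}
Let $L=\log(1/\eps)$. In both cases we shall choose $n$, $h_j$ and $c_j$ depending on $\eps$, with $n\to\infty$ and $0<c\leq1$. We then define $\kappa$ by
$$
\eta\kappa c=\kappa^2c/b=(1+1/n)\eps\ ,
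$$
and verify that
\begin{equation}\label{small}
\kappa\ell^{3/2}/c=o(1/n)\ .
\end{equation}
Given \eqref{small}, Lemma~\ref{lem:model} applies for small $\eps$. It gives $\Lambda_2\to1$, $\eps\leq\eps_1\leq(1+o(1))\eps$, and
\begin{equation}\label{ratio}
\max\{\delta,\delta'\}^{1/2}\leq(1+1/n)\,\eps\left(\frac{\|\psi\|_{L^2}}{\sqrt2\,c}+o(1/n)\right)\ .
\end{equation}

\smallskip
\noindent{\it (1)} Let $n=\lfloor L/(\log L)^2\rfloor$, and define $h_j$ by $\tanh^2(h_j/2)=z_j:=j/n^5$. Then $\sum_jh_j=O(1/n)$, so $b$ and $\ell$ are bounded. In the variable $y=(1-t)/(1+t)\in(-1,1)$,
\begin{equation}\label{ky}
k(t,h_j)+k(t,-h_j)=\frac{2}{(1+t)\cosh(h_j/2)}\cdot\frac1{1-z_jy^2}\ .
\end{equation}
Let $\alpha_k=16^{-k}\binom{2k}k^2$, so that $\alpha_k\sim(\pi k)^{-1}$, and put $q(y)=\sum_{k=0}^{n-1}(4k+1)\alpha_kP_{2k}(y)$. By \eqref{leg},
$$
\frac12\int_{-1}^1q^2\dd y=\frac1\pi\int_{-1}^1\frac{q(y)\dd y}{\sqrt{1-y^2}}=\Sigma_n:=\sum_{k=0}^{n-1}(4k+1)\alpha_k^2\sim\frac4{\pi^2}\log n\ .
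$$
Since $q$ has degree $n-1$ as a polynomial in $y^2$, there is a partial fraction expansion
$$
\widetilde q(y):=\frac{q(y)}{\prod_j(1-z_jy^2)}=\sum_{j=1}^n\frac{d_j}{1-z_jy^2}\ ,\qquad d_j=q(z_j^{-1/2})\prod_{i\neq j}\Big(1-\frac ij\Big)^{-1}\ .
$$
On $[-1,1]$ we have $|q|=O(n)$, while $\sum_jz_j=O(n^{-3})$. Thus $\widetilde q-q=O(n^{-2})$ uniformly there. Also $|1-i/j|\geq1/n$ for $i\neq j$, and $0<P_k(x)\leq(2x)^k$ for $x\geq1$. Hence for large $n$,
$$
0<N:=\sum_j|d_j|\cosh(h_j/2)\leq n^{8n}\ .
$$
Choose $c_j=d_j\cosh(h_j/2)/N$. By \eqref{ky}, $\psi(t)=2N^{-1}(1+t)^{-1}\widetilde q(y)$. Changing variables and using \eqref{psi},
$$
\|\psi\|_{L^2}^2=\frac2{N^2}\int_{-1}^1\widetilde q^{\,2}\dd y\sim\frac{4\Sigma_n}{N^2}\ ,\qquad
c=\frac1{\pi N}\int_{-1}^1\frac{\widetilde q(y)\dd y}{\sqrt{1-y^2}}\sim\frac{\Sigma_n}N\ .
$$
Therefore
$$
\frac{\|\psi\|_{L^2}^2}{2c^2}\sim\frac2{\Sigma_n}\sim\frac{\pi^2}{2\log n}\sim\frac{\pi^2}{2\log L}\ .
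$$
Moreover $c\geq n^{-8n}=\eps^{o(1)}$, so that $\kappa/c\leq\eps^{1/2-o(1)}$ and \eqref{small} holds. The bound on the deficits now follows from \eqref{ratio}. By \eqref{order}, both $\|\Delta_{\sigma,\rho}\|$ and $\|\Delta_{\rho,\sigma}\|$ are at most $\frac{1+5\kappa}{1-5\kappa}\exp(\sum_jh_j)$, which tends to $1$.

\smallskip
\noindent{\it (2)} Let $n=\lceil L^2\rceil$, $H=2L-30\log L$, $h_j=jH/n$ and $c_j=1/n$. Then $c=1$, $b=2\eps^{-1}L^{-15}$, $\kappa=O(L^{-15/2})$ and $\ell=O(L^3)$. Hence $\kappa\ell^{3/2}=O(L^{-3})$, and \eqref{small} holds. We have
$$
\int_0^\infty k(t,h)k(t,h')\dd t=\beta(h-h')\ ,\qquad\beta(x):=\frac{x/2}{\sinh(x/2)}\ .
$$
The function $\beta$ is positive, even and decreasing in $|x|$, with $\beta(0)=1$ and $\int_\R\beta=\pi^2$. Summing over pairs taken from the $2n$ points $\pm h_j$,
$$
\frac{\|\psi\|_{L^2}^2}{2c^2}\leq\frac1n\sum_{i\in{\mathbb Z}}\beta(iH/n)\leq\frac1n+\frac{\pi^2}H\sim\frac{\pi^2}{2L}\ .
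$$
The conclusion again follows from \eqref{ratio}.
\end{proof}

With $\rho$ and $\sigma$ interchanged, the first family proves the last assertion of Corollary~\ref{cl:symm}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The right hand sides of \eqref{main} and \eqref{moment} increase with $\eps_p$, so these inequalities give the lower bounds on the two infima. For the upper bounds, since $\eps_1\leq\eps_2$ and $\Lambda_1\leq\Lambda_2$, it suffices to find examples with $\eps_1\geq\eps$ and with $\|\Delta_{\sigma,\rho}\|\leq m$ or $\Lambda_2\leq m$, respectively.

Given any example and $0<r\leq s<1$, consider the inclusion $\cN\oplus\C\subset\cM\oplus\C$ and the states
\begin{equation}\label{sum}
r\rho\oplus(1-r)\qquad{\rm and}\qquad s\sigma\oplus(1-s)\ .
\end{equation}
This multiplies $\delta$ by $r$ and $\eps_1$ by $s$. It multiplies $\|\Delta_{\sigma,\rho}\|$ and $\Lambda_2$ by $s/r$, because the new summand contributes only the ratio $(1-s)/(1-r)\leq1$.

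Take $r=1/m$, fix $s\in(1/m,1)$, and apply this construction to the two families of Lemma~\ref{lem:families} at the parameter $\eps/s$. The new examples have $\eps_1\geq\eps$. In the first family $\|\Delta_{\sigma,\rho}\|\to sm<m$, and in the second $\Lambda_2\to sm<m$. Their deficits are at most $s^{-2}+o(1)$ times the right hand sides of \eqref{sharp1} and \eqref{sharp2}, respectively. Letting $s\to1$ completes the proof.
\end{proof}

\begin{remark}\label{rem:four}
The one combination not covered by Theorem~\ref{thm:sharp} is $\eps_2$ under the constraint $\Lambda_1\leq m$. Here the exponent $4$ of \eqref{GW} cannot be lowered, for any $m>1$. Fix an example with $\eps_2>0$ and a constant $C>\Lambda_1/(m-1)$, and let $s\to0$ in \eqref{sum} with $r=Cs^2$. The new value of $\Lambda_1$ tends to $1+\Lambda_1/C<m$. The new error is $s^{1/2}\eps_2$, and the new deficit $Cs^2\delta$ is a fixed multiple of its fourth power.
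\end{remark}

\section{General quantum operations}\label{Sec:CPTP}

Let $\Phi:\cB(\cH)\to\cB(\cK)$ be completely positive and trace preserving, with $\cH$ and $\cK$ finite dimensional, and let $\rho$ and $\sigma$ be faithful states on $\cB(\cH)$. After replacing $\cK$ by the common support of $\Phi(\rho)$ and $\Phi(\sigma)$, we may assume that these are faithful too. With $\Phi^\dagger$ the Hilbert--Schmidt adjoint, the Petz map is
$$
\sR_{\rho,\Phi}(\gamma)=\rho^{1/2}\Phi^\dagger\big(\Phi(\rho)^{-1/2}\gamma\,\Phi(\rho)^{-1/2}\big)\rho^{1/2}\ .
$$

\begin{corollary}
Let $\eps=\frac12\|\sR_{\rho,\Phi}(\Phi(\sigma))-\sigma\|_1>0$, $y=\log(6/\eps)$, and $M=\max\{\|\Delta_{\sigma,\rho}\|,\|\Delta_{\Phi(\sigma),\Phi(\rho)}\|\}$. Then
$$
S(\rho||\sigma)-S(\Phi(\rho)||\Phi(\sigma))\ \geq\ \frac{\pi^2}2\,\frac{\eps^2}{\min\big\{M(\log y+5),\ \Tr[\sigma^2\rho^{-1}]\,(y+\log y+2)\big\}}\ .
$$
\end{corollary}

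\begin{proof}
Write $\Phi(X)=\Tr_{\cK'}[VXV^*]$, where $V:\cH\to\cK\otimes\cK'$ is a Stinespring isometry, chosen not to be surjective. Let $\cM=\cB(\cK\otimes\cK')$ and $\cN=\cB(\cK)\otimes\one$, and let $\gamma$ be the density matrix proportional to $\one-VV^*$. For $0<s<1$ the states
$$
\rho_s=(1-s)V\rho V^*+s\gamma\qquad{\rm and}\qquad\sigma_s=(1-s)V\sigma V^*+s\gamma
$$
are faithful, with $S(\rho_s||\sigma_s)=(1-s)S(\rho||\sigma)$ and $\Tr[\sigma_s^2\rho_s^{-1}]=(1-s)\Tr[\sigma^2\rho^{-1}]+s$. As $s\to0$, their restrictions to $\cN$ converge to the faithful states $\Phi(\rho)\otimes\one/\dim\cK'$ and $\Phi(\sigma)\otimes\one/\dim\cK'$. Hence the deficit of the pair $(\rho_s,\sigma_s)$ tends to $S(\rho||\sigma)-S(\Phi(\rho)||\Phi(\sigma))$, and its error $\eps_1$ tends to $\eps$. Theorem~\ref{thm:moment} gives the bound involving $\Tr[\sigma^2\rho^{-1}]$.

The vector $\rho_s^{1/2}$ is block diagonal with respect to $VV^*$. Its spectral measure for $\Delta_{\sigma_s,\rho_s}$ is therefore supported in the spectrum of $\Delta_{\sigma,\rho}$ together with the point $1$. Thus $M_s=\max\{\|\Delta_{\sigma,\rho}\|,\|\Delta_{(\sigma_s)_\cN,(\rho_s)_\cN}\|\}$ is admissible for this pair, it is at least $\Tr[\sigma_s^2\rho_s^{-1}]$, and it tends to $M$. Apply Lemmas~\ref{lem:weight} and~\ref{lem:poly} with $p=1$ and with $M_s$ in place of both $\Lambda$ and $M$, and let $s\to0$.
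\end{proof}

\end{document}
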